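# A short proof of slow mixing for the motif-discovery Gibbs sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodard and Rosenthal (2013) proved that a collapsed Gibbs sampler for DNA motif discovery has an exponentially small spectral gap whenever the expected log-likelihood is multimodal. They also proved that this happens when the data contain several long motifs. We give short, elementary proofs of both statements. The key observation is that, once the labels are fixed, the likelihood is a monomial in the parameter. Its superlevel sets are therefore convex and cannot jump across a barrier. The proofs also give an explicit exponential rate, allow any prior of full support, and need the motifs to differ only in a sufficiently large constant number of positions.

## 1. Setting and results

### The model and the sampler

We use the model of [WR, §2.1], a simplification of that of Liu, Neuwald and Lawrence [LNL]. Fix an alphabet $\{1,\dots,M\}$ with $M\ge2$, a word length $w$, and $p\in(0,1)$. A sequence of length $L=nw$ is cut into words $X_1,\dots,X_n\in\{1,\dots,M\}^w$.

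The parameter is a list $\theta=(\theta_0,\theta_1,\dots,\theta_w)$ of probability vectors on the alphabet. It ranges over a compact convex set $\Theta$. Complements, interiors and boundaries are taken relative to $\Theta$. For a word $s$, put
$$
Q_\theta(s)=\prod_{k=1}^w\theta_k(s_k),\qquad B_\theta(s)=\prod_{k=1}^w\theta_0(s_k).
$$
These are the motif and background distributions on words. Set
$$
f_1(s\mid\theta)=p\,Q_\theta(s),\qquad f_0(s\mid\theta)=(1-p)B_\theta(s),\qquad f=f_0+f_1\le 1 .
$$

The prior $\mu$ is any Borel probability measure on $\Theta$ that gives positive mass to every nonempty open set. This includes all the product Dirichlet priors of [WR]. Given the data, the joint posterior of the labels $A\in\{0,1\}^n$ and the parameter is
$$
\mathbb P(A=a,\ \theta\in G)=\frac1Z\int_G\ \prod_{i=1}^n f_{a_i}(X_i\mid\theta)\ \mu(d\theta), \tag{1}
$$
where $Z$ is the normalizing constant. Expectations and variances below refer to (1).

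The Gibbs sampler $T$ is a chain on $\{0,1\}^n$. With probability $1/2$ it holds. Otherwise it picks $i$ uniformly and resamples $A_i$ from its conditional law given the other labels $A_{-i}$, with $\theta$ integrated out. Thus, for a function $H$ of $A$,
$$
TH=\frac12H+\frac1{2n}\sum_{i=1}^n\mathbb E[H\mid A_{-i}].
$$
Conditional expectations are orthogonal projections. So the Rayleigh quotient formula for the spectral gap reads
$$
\operatorname{Gap}(T)=\min_{H\text{ nonconstant}}\ \frac{\frac1{2n}\sum_{i=1}^n\mathbb E\operatorname{Var}(H\mid A_{-i})}{\operatorname{Var}H}. \tag{2}
$$
In particular, $\operatorname{Gap}(T)\le 1/2$.

### The theorems

Suppose the words $X_i$ are i.i.d. with a probability mass function $g>0$, which need not belong to the model. The expected log-likelihood
$$
\eta(\theta)=\sum_s g(s)\log f(s\mid\theta)
$$
is a continuous map from $\Theta$ to $[-\infty,0]$. As in [WR], call $\eta$ *multimodal* if there are disjoint sets $F_1,F_2\subset\Theta$ and points $\theta^{(j)}\in F_j$ with
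$$
\sup_{\partial F_j}\eta<\eta(\theta^{(j)}),\qquad j=1,2. \tag{3}
$$
We say that an open set $F\subset\Theta$ *has a barrier* if
$$
\sup_{\partial F}\eta<\min\Big\{\sup_F\eta,\ \sup_{F^c}\eta\Big\}. \tag{4}
$$
The *depth* $\Delta\in(0,\infty]$ of the barrier is the right side minus the left side.

**Theorem 1.** *If $\eta$ is multimodal, then some open set has a barrier. If there is a barrier of depth $\Delta$, then almost surely*
$$
\limsup_{n\to\infty}\frac1n\log\operatorname{Gap}(T)\le-\Delta .
$$
*In particular, the spectral gap decreases exponentially in $L=nw$.*

Now suppose the data contain $J\ge2$ deterministic motifs $t^1,\dots,t^J\in\{1,\dots,M\}^w$:
$$
g(s)=\sum_{j=1}^J p_j\mathbf 1\{s=t^j\}+q\,\nu^{\otimes w}(s). \tag{5}
$$
Here $p_j>0$, $q=1-\sum_jp_j>0$, and $\nu$ is a strictly positive probability vector on the alphabet.

**Theorem 2.** *There is a constant $d^*$, depending only on $p,\nu,p_1,\dots,p_J$, with the following property. If every two of the motifs differ in at least $d^*$ positions, then $\eta$ is multimodal and has at least $J$ local maxima. Hence $\operatorname{Gap}(T)$ decreases exponentially in $L$, almost surely.*

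Theorem 1 contains Theorem 3.1 of [WR]. Their Lemma 3.1 and Theorem 3.2 give the conclusions of Theorem 2 for large $w$, assuming that the fraction of positions in which any two motifs differ has positive lower limit as $w\to\infty$. Under that assumption all the distances exceed $d^*$ for large $w$. So Theorem 2 contains both results.

## 2. Previous work and what is new

The slow-mixing theorems are due to Woodard and Rosenthal. Theirs is the only proof I know under their hypotheses. It is written out for $M=2$, occupies Section 5 of [WR] and part of a supplement, and has four stages.

1. Project the chain onto count vectors, and bound its gap by a minimax quantity over paths (their Theorem 5.1).
2. Apply Berk's theorem on misspecified posteriors [B] on two modified parameter spaces (their Theorem 5.2, with the regularity conditions checked in the supplement).
3. Transfer the resulting bottleneck from the parameter space to the count vectors (their Theorem 5.3, proved in the supplement).
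4. Show that several motifs make $\eta$ multimodal (their Lemma 3.1, proved in the supplement).

Their first stage also proves a lower bound on the gap, using state decomposition, the exclusion process and canonical paths. Slow mixing does not need that bound. We do not reprove it, nor their rapid-mixing result for $w=1$.

Mixing-time lower bounds for related samplers were given by Tosh and Dasgupta [TD] for Gaussian mixtures and by Jonasson [J1] for latent Dirichlet allocation. Jonasson [J2] recently proved exponentially slow mixing for a general class of mean-field chains whose smooth drift has two attracting zeros, each with a nondegenerate local Lyapunov function. Hypothesis (3) involves no such regularity. It allows maxima that are degenerate, non-isolated, or on a face of $\Theta$.

**What is new.** Stages 1–3 are replaced by one inequality valid for every data set (Proposition 3), followed by the law of large numbers for word counts. The proof needs no auxiliary Markov chain, posterior concentration theorem, or estimate for Gamma functions or Dirichlet distributions. Stage 4 is proved by a direct comparison that uses only the size of a Hamming ball and $\log(1+x)\le x$. The only outside results used are (2) and the strong law of large numbers. The explicit rate, the general prior and the constant distance $d^*$ come at no extra cost.

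Two ingredients are borrowed. Treating Gibbs updates as orthogonal projections is classical [A, LWK]. Grouping labelings into polynomially many count classes is the method of types, which [WR] also use.

## 3. A finite-sample bound on the gap

Write the likelihood, the leave-one-out likelihood, and the unnormalized posterior mass of a set $G$ as
$$
\Lambda(\theta)=\prod_{j=1}^n f(X_j\mid\theta),\qquad
\Lambda_{-i}(\theta)=\prod_{j\ne i}f(X_j\mid\theta),\qquad
Z(G)=\int_G\Lambda\,d\mu .
$$
By (1), $\mathbb P(\theta\in G)=Z(G)/Z$.

**Proposition 3.** *For any data and any open $F\subset\Theta$ with $Z(F),Z(F^c)>0$,*
$$
\operatorname{Gap}(T)\le n^{M^w}\,\frac{\max_i\ \sup_{\partial F}\Lambda_{-i}}{\min\{Z(F),Z(F^c)\}} .
$$

**Proof.** Let $Y=\mathbf 1\{\theta\in F\}$, and let $r_i=\mathbb E\operatorname{Var}(Y\mid A_{-i})$ be the mean squared error in predicting $Y$ from all labels but the $i$th.

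*Step 1: small prediction errors force a small gap.* Put $H=\mathbb E[Y\mid A]$ and $r=\mathbb E(Y-H)^2$. Since $Y-H$ is orthogonal to every function of $A$,
$$
\operatorname{Var}H=\operatorname{Var}Y-r,\qquad \mathbb E\operatorname{Var}(H\mid A_{-i})=r_i-r .
$$
So (2) gives
$$
\operatorname{Gap}(T)\,(\operatorname{Var}Y-r)\le\tfrac12\big(\max_i r_i-r\big).
$$
This also holds if $H$ is constant, as both sides then vanish. Adding $\operatorname{Gap}(T)\,r\le r/2$ yields
$$
\operatorname{Gap}(T)\operatorname{Var}Y\le\tfrac12\max_i r_i. \tag{6}
$$

*Step 2: each labeling is small on one side of $\partial F$.* Fix $i$. For a labeling $a=(a_j)_{j\neq i}$, let
$$
u_a(\theta)=\prod_{j\ne i}f_{a_j}(X_j\mid\theta),\qquad b_a=\sup_{\partial F}u_a .
$$
The function $u_a$ is a positive constant times a monomial in the coordinates of $\theta$. Hence $\log u_a$ is concave, and the set $\{u_a>b_a\}$ is convex. This set misses $\partial F$ and is connected, so it lies entirely in $F$ or entirely in $F^c$.

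Thus $u_a\le b_a$ throughout one of the two sets $G\in\{F,F^c\}$. For that set, summing (1) over the $i$th label and using $f\le1$ gives
$$
\mathbb P(A_{-i}=a,\ \theta\in G)=\frac1Z\int_G f(X_i\mid\theta)\,u_a(\theta)\,\mu(d\theta)\le \frac{b_a}Z .
$$
A Bernoulli variable with mean $x$ has variance at most $\min\{x,1-x\}$. Therefore
$$
r_i\le\sum_a\ \min_{y\in\{0,1\}}\mathbb P(A_{-i}=a,\ Y=y)\le\frac1Z\sum_a b_a . \tag{7}
$$

*Step 3: there are few distinct monomials.* The function $u_a$ depends on $a$ only through the counts
$$
\#\{j\neq i: X_j=s,\ a_j=1\}\in\{0,\dots,n-1\},
$$
one for each word $s$. These counts split the labelings into at most $n^{M^w}$ classes. Within a class $C$ all the functions $u_a$ coincide, and the sum of $u_a$ over all labelings is $\Lambda_{-i}$. Hence
$$
\sum_{a\in C}b_a=\sup_{\partial F}\sum_{a\in C}u_a\le\sup_{\partial F}\Lambda_{-i}.
$$
By (7), $r_i\le n^{M^w}Z^{-1}\sup_{\partial F}\Lambda_{-i}$. On the other hand,
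$$
\operatorname{Var}Y=\frac{Z(F)Z(F^c)}{Z^2}\ge\frac{\min\{Z(F),Z(F^c)\}}{2Z}.
$$
Substituting these two bounds into (6) proves the proposition. ∎

Step 2 is what replaces the transfer from parameter space to label space. It treats all labelings alike, including those with very few ones or very few zeros, for which the conditional law of $\theta$ need not be concentrated.

## 4. Proof of Theorem 1

Assume (3), numbered so that $\eta(\theta^{(1)})\le\eta(\theta^{(2)})$. Let $F$ be the interior of $F_1$. By (3), $\theta^{(1)}\notin\partial F_1$, so $\theta^{(1)}\in F$. Also $\theta^{(2)}\in F^c$ and $\partial F\subset\partial F_1$. Hence (4) holds.

Now let $F$ be any open set with a barrier. Choose real numbers $x,y$ with
$$
\sup_{\partial F}\eta<x<y<\min\Big\{\sup_F\eta,\ \sup_{F^c}\eta\Big\}.
$$
The open set $U=\{\eta>y\}$ misses $\partial F$ and meets both $F$ and $F^c$. So $U\cap F$ and $U\cap F^c$ are nonempty and open. Both therefore have prior mass at least some $c>0$.

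Let $N_s=\#\{j\le n:X_j=s\}$. By the strong law, almost surely $N_s/n\to g(s)>0$ for every word $s$. On this event, for each $\delta\in(0,1)$ and all large $n$,
$$
(1-\delta)\,n\,g(s)\le N_s-1\le N_s\le(1+\delta)\,n\,g(s)\qquad\text{for all }s .
$$
Since $0\le f\le1$, it follows that on all of $\Theta$, and for every $i$,
$$
\Lambda\ge e^{(1+\delta)n\eta},\qquad \Lambda_{-i}\le e^{(1-\delta)n\eta}.
$$
Thus $Z(F)$ and $Z(F^c)$ are both at least $c\,e^{(1+\delta)ny}$, while $\Lambda_{-i}\le e^{(1-\delta)nx}$ on $\partial F$. Proposition 3 gives
$$
\limsup_{n\to\infty}\frac1n\log\operatorname{Gap}(T)\le(1-\delta)x-(1+\delta)y .
$$
Let $\delta\to0$, and then let $y-x\to\Delta$. ∎

## 5. Proof of Theorem 2

We surround each motif by a neighborhood of exponentially small radius $\varepsilon$. Moving from the motif to the edge of this neighborhood loses order $\varepsilon$ in expected log-likelihood on the motif itself. Unless the background is already a very poor fit, it gains at most $\varepsilon^2$ times a polynomial in $w$ on all other words together.

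**Constants.** Let $\sigma=\min_m\nu(m)>0$ and $\rho=\max_m\nu(m)<1$. Put $\beta=M^{-4/(q\sigma)}$, and fix a positive integer $D$ with $\rho^{D/2}\le\rho\beta$. None of these depends on $w$. Set $\varepsilon=\rho^{w/2}$, so that $\varepsilon^D\le(\rho\beta)^w$.

We prove the conclusion when the motifs are at pairwise Hamming distance at least $D$ and $w$ is large, say $w\ge w_0$. Here $w_0$ and all implied constants depend only on $p,\nu,p_1,\dots,p_J$. Then $d^*=\max\{D,w_0\}$ works, because words that differ in $d^*$ positions have length at least $d^*$.

**The neighborhoods.** Define the nonempty open sets
$$
F_j=\{\theta: Q_\theta(t^j)>1-\varepsilon\},\qquad j=1,\dots,J .
$$
They are disjoint once $\varepsilon\le1/2$, since $Q_\theta$ is a probability distribution.

**Claim.** *For every $\theta\in\partial F_j$ there is $\theta'\in F_j$ with $\eta(\theta')>\eta(\theta)$.*

The claim suffices. Let $\theta^{(j)}$ maximize $\eta$ on the compact closure of $F_j$. By the claim, $\theta^{(j)}$ lies in $F_j$, so it is a local maximum. Applying the claim to a maximizer of $\eta$ on the compact set $\partial F_j$ gives $\sup_{\partial F_j}\eta<\eta(\theta^{(j)})$. So $\eta$ is multimodal with at least $J$ local maxima, and Theorem 1 applies.

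**Proof of the claim.** Write $t=t^j$ and fix $\theta\in\partial F_j$. Then $Q_\theta(t)=1-\varepsilon$, so $\theta_k(m)\le\varepsilon$ whenever $k\ge1$ and $m\neq t_k$. Call a word *far* if it differs from $t$ in at least $D$ positions, and *near* otherwise. We have
$$
Q_\theta(s)\le\varepsilon^D\le(\rho\beta)^w\qquad\text{for every far word }s. \tag{8}
$$
Every near word is obtained from $t$ by $D$ choices of a position and a letter to write there. So there are at most $(Mw)^D$ near words, and
$$
\nu^{\otimes w}(\text{near words})\le\kappa:=(Mw)^D\rho^w . \tag{9}
$$
Take $w$ large enough that $\kappa\le\sigma/2$.

*Case 1: $\theta_0(m)<\beta$ for some letter $m$.* Let $K(s)$ be the number of occurrences of $m$ in $s$. For a far word $s$, both $B_\theta(s)$ and, by (8), $Q_\theta(s)$ are at most $\beta^{K(s)}$. Hence so is $f(s\mid\theta)$. Under $\nu^{\otimes w}$ the mean of $K$ is at least $\sigma w$, and near words contribute at most $\kappa w$ to this mean. Since $\log f\le0$ and $g\ge q\nu^{\otimes w}$,
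$$
\eta(\theta)\le q\log\beta\sum_{s\text{ far}}\nu^{\otimes w}(s)K(s)\le\frac{q\sigma w}{2}\log\beta=-2w\log M .
$$
Let $\theta'\in F_j$ have uniform $\theta'_0$ and $Q_{\theta'}(t)=1$. Then $\eta(\theta')\ge\log(1-p)-w\log M$, which exceeds $-2w\log M$ for large $w$.

*Case 2: $\theta_0(m)\ge\beta$ for every letter $m$.* Let $\theta'\in F_j$ have $\theta'_0=\theta_0$ and $Q_{\theta'}(t)=1$. For every word $s$, both $f(s\mid\theta)$ and $f(s\mid\theta')$ lie between $(1-p)\beta^w$ and $1$. We bound
$$
R(s)=\log\frac{f(s\mid\theta)}{f(s\mid\theta')}
$$
for three kinds of word, using $\log(1+x)\le x$ for the first two.

- For $s=t$, we have $f(t\mid\theta)=f(t\mid\theta')-p\varepsilon$, so $R(t)\le-p\varepsilon$. Also $g(t)\ge p_j$.
- For far $s$, we have $f(s\mid\theta)=f(s\mid\theta')+pQ_\theta(s)$, so (8) gives $R(s)\le\rho^w/(1-p)$.
- For near $s\neq t$, we have $R(s)\le-\log\big((1-p)\beta^w\big)=O(w)$. None of these words is a motif, so by (5) and (9) their total $g$-mass is at most $\kappa$.

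Summing,
$$
\eta(\theta)-\eta(\theta')=\sum_sg(s)R(s)\le-p\,p_j\,\rho^{w/2}+O\big(w^{D+1}\rho^{w}\big).
$$
Since $\rho<1$, this is negative for large $w$. This proves the claim and the theorem. ∎
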